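\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[headings]{fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\Th}{\operatorname{\textsl{Th}}}
\newcommand{\Ru}{\operatorname{\textsl{Ru}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{A Converse Theorem for Penumbral Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
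\maketitle

\begin{abstract}
Thompson moonshine attaches a modular form of weight one-half to the sporadic group $\Th$. We prove that the form determines the group. Any finite group with a normalized optimal module for this form has order dividing $2\cdot\#\Th$, and $\Th$ is the unique such group of largest order. We also show that $F_4(2)$ is the largest simple group that can occur at discriminant $-4$, and that only finitely many groups occur for each discriminant and each value of the leading coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

In moonshine one usually guesses a finite group, and then checks that it fits a given modular form. In this work we recover the group from the form. We recall the setting in \S~\ref{sec:int-thm} and pose our question in \S~\ref{sec:int-mot}. We describe the answer in \S~\ref{sec:int-con}, and relate it to earlier work in \S~\ref{sec:int-pre}.

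\subsection{Thompson Moonshine}\label{sec:int-thm}

The exponents in the Borcherds product for $j^{1/3}$ are coefficients of the weakly holomorphic modular form of weight $\frac12$,
\begin{gather}\label{eqn:f3}
f_3=\sum_D c(D)q^D=q^{-3}-248q+26752q^4-85995q^5+1707264q^8-\cdots
\end{gather}
(see \cite{Bor95,Zag}). Set $\vartheta:=\sum_{a\in\ZZ}q^{a^2}$. Harvey and Rayhaun \cite{HR} conjectured, and Griffin and Mertens \cite{GM} proved, that $2f_3+248\vartheta$ is the graded dimension of a virtual module for Thompson's sporadic group, whose order is
\begin{gather}\label{eqn:order}
\#\Th=2^{15}\cdot3^{10}\cdot5^3\cdot7^2\cdot13\cdot19\cdot31.
\end{gather}
The McKay--Thompson series of this module are \emph{optimal}. Roughly speaking, the series attached to $g$ has level $o(g)$, and has a pole at the infinite cusp only. This is the counterpart in weight $\frac12$ to the genus zero property of monstrous moonshine.

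Duncan, Harvey and Rayhaun \cite{DHR} placed this example in a family, penumbral moonshine, whose cases are indexed by a discriminant $D_0<0$ and a genus zero group $\ell$. Two cases have $\ell=1$. They are $D_0=-3$, with group $\Th$, and $D_0=-4$, with group $2.F_4(2).2$. Most of the other groups are modeled on centralizers in these two.

\subsection{Motivation}\label{sec:int-mot}

The groups of umbral moonshine come from the Niemeier lattices. No such source is known for the penumbral groups, and finding one is posed as a problem in \cite[\S~5]{DHR}. A genus zero criterion is used in \cite[\S~4.1]{DHR} to predict which primes can occur, but it does not predict their exponents, or the group. For $D_0=-4$ it allows two primes, $29$ and $41$, that do not divide the order of $F_4(2)$, and the possibility of a better choice of group is left open. So we ask:
\begin{quote}
{\sl Does the modular form determine the finite group?}
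\end{quote}
Some condition like optimality is needed for a positive answer, since every finite group has moonshine in a weaker sense \cite{DGVV}.

\subsection{A Converse}\label{sec:int-con}

We take $\ell=1$ throughout, and write $N$ for the coefficient of the polar term. Thus $N=2$ in the two cases above. Our results are as follows.
\begin{enumerate}
\item For any negative fundamental discriminant $D_0$ and any $N$, only finitely many finite groups have an optimal module (Theorem~\ref{thm:fin}).
\item For $D_0=-3$, a finite group with a normalized optimal module has order dividing $N\cdot\#\Th$ (Theorem~\ref{thm:ord}).
\item For $D_0=-3$ and $N=2$, the Thompson group is the unique such group of largest order. It is also the only one whose order is divisible by $19\cdot31$ (Theorem~\ref{thm:Th}).
\item For $D_0=-4$ and $N=2$, the largest simple group that can occur as a composition factor is $F_4(2)$. No group that involves it can have elements of order $29$ or $41$ (Theorem~\ref{thm:F4}).
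\end{enumerate}

The main mechanism is this. If a prime $p>3$ is inert in $\QQ(\sqrt{D_0D})$ then, apart from some exceptions due to theta series, optimality forces the component $W_D$ to be a multiple of the regular representation of a Sylow $p$-subgroup. So coefficients of the form bound the orders of the Sylow subgroups. There are similar statements for $p=2$ and $p=3$. Table~\ref{tab:bounds} shows the outcome for $f_3$. The bounds reproduce (\ref{eqn:order}) exactly, at every prime.

\begin{table}[ht]
\begin{center}\small
\caption{The order of $\Th$, as read from $f_3$.}\label{tab:bounds}
\smallskip
\begin{tabular}{c|c|l|c}
\toprule
$p$&Virtual module&Dimension divided by $N$&$p$-part\\
\midrule
$2$&$W_{17}$&$c(17)=-2^{15}\cdot3^3\cdot7^2\cdot31$&$2^{15}$\\
$3$&$W_8+2W_5$&$c(8)+2c(5)=2\cdot3^{10}\cdot13$&$3^{10}$\\
$5$&$W_4-W_1$&$c(4)-c(1)=2^3\cdot3^3\cdot5^3$&$5^3$\\
$7$, $13$, $31$&$W_{24}$&$c(24)=2^9\cdot5^3\cdot7^2\cdot13\cdot31\cdot61$&$7^2$, $13$, $31$\\
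$19$&$W_8$&$c(8)=2^8\cdot3^3\cdot13\cdot19$&$19$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

We do not construct the penumbral modules here. Theorems \ref{thm:fin} and \ref{thm:ord} do not use the classification of finite simple groups, but Theorem~\ref{thm:Th} and part of Theorem~\ref{thm:F4} do.

\subsection{Precedents}\label{sec:int-pre}

The model for our question is Ogg's observation \cite{Ogg} that the primes dividing the order of the monster are those for which $X_0^+(p)$ has genus zero. Cheng and Duncan \cite{CD} gave a counterpart for the element orders of $M_{23}$. The closest work to ours is that of Duncan and Swisher \cite{DS}, who express the exponents in the order of the monster in terms of modular functions, for primes larger than $3$. Khaqan \cite{Kha} classifies certain modules of weight $\frac32$ with the group $\Th$ fixed in advance. These works do not bound the order of an unknown group.

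We borrow several ideas. Conditions on Legendre symbols of exponents are central to Kohnen's theory of newforms \cite{Koh}, and a $2$-adic vanishing result for Kloosterman sums appears in \cite[\S~2]{GM}. Lemma~\ref{lem:bli} is due to Blichfeldt \cite{Bli}. The class number one case of Proposition~\ref{pro:split} is, for $D_0=-3$ and $D_0=-4$, part of the genus zero criterion announced in \cite[\S~1.7]{DHR}. The group theory in the proof of Theorem~\ref{thm:Th} is standard in the study of prime graphs \cite{Wil}.

We list our notation in \S~\ref{sec:not} and give definitions in \S~\ref{sec:pre}. We study optimal forms in \S~\ref{sec:fms}, and prove the main results in \S~\ref{sec:gps}. We conclude with some open problems in \S~\ref{sec:sum}.

\section{Notation}\label{sec:not}

\begin{small}
\begin{list}{}{\itemsep -1pt \labelwidth 12ex \leftmargin 13ex}
\item[$C(D)$] A Fourier coefficient of an optimal form. See \S~\ref{sec:pre-opt}.
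\item[$C_g(D)$] The trace of $g$ on $W_D$. See \S~\ref{sec:pre-mds}.
\item[$\cl(D_0)$] The class number of $\QQ(\sqrt{D_0})$.
\item[$D_0$] A negative fundamental discriminant.
\item[$\ex(x)$] We set $\ex(x):=e^{2\pi ix}$ and $q:=\ex(\tau)$.
\item[$\breve F$] The scalar-valued form $\sum_DC(D)q^D$.
\item[$\Gamma^*(M)$] A lift of $\Gamma(M)$ to $\widetilde{\SL}_2(\ZZ)$. See \S~\ref{sec:pre-opt}.
\item[$N$] The coefficient $C(D_0)$, a positive integer.
\item[$\psi$] The character of an optimal form. See (\ref{eqn:psi}).
\item[$S_p$] A set of exponents. See (\ref{eqn:Sp}).
\item[$X_0^+(p)$] The quotient of $X_0(p)$ by its Fricke involution.
\end{list}
\end{small}

\section{Preliminaries}\label{sec:pre}

We define optimal forms in \S~\ref{sec:pre-opt}, explain how far they are unique in \S~\ref{sec:pre-tht}, and define optimal modules in \S~\ref{sec:pre-mds}.

\subsection{Optimal Forms}\label{sec:pre-opt}

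The metaplectic group $\widetilde{\SL}_2(\ZZ)$ acts on functions on $\HH$ by the slash action of weight $\frac12$. We apply this action componentwise to vector-valued functions. Write $T$ and $S$ for the standard generators, and $\widetilde\Gamma_0(n)$ for the preimage of $\Gamma_0(n)$.

For $r\in\{0,1\}$ set $\theta_r:=\sum_{a\equiv r\bmod 2}q^{a^2/4}$. The vector $\theta=(\theta_0,\theta_1)$ satisfies $\theta|\gamma=\varrho(\gamma)\theta$, where
\begin{gather}\label{eqn:weil}
\varrho(T)=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
\varrho(S)=\frac{\ex(-\frac18)}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\end{gather}
It follows that $\varrho$ is antidiagonal on the lifts of $\sm1021$, and diagonal on $\widetilde\Gamma_0(4)$.

For $M$ divisible by $4$, let $\Gamma^*(M)$ consist of the pairs $(\gamma,\leg cd\sqrt{c\tau+d})$ with $\gamma=\sm abcd\in\Gamma(M)$. This is the intersection of $\ker\varrho$ with the preimage of $\Gamma(M)$. So it is normal in $\widetilde{\SL}_2(\ZZ)$, and it contains $T^M$.

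An \emph{optimal form} of level $n$ and type $(D_0,N)$ is a holomorphic function $F=(F_0,F_1):\HH\to\CC^2$ with the following properties.
\begin{enumerate}
\item We have $F|\gamma=\psi(\gamma)\varrho(\gamma)F$ for $\gamma\in\widetilde\Gamma_0(n)$, where
\begin{gather}\label{eqn:psi}
\psi\sm abcd=\ex\left(\frac{vcd}{nh}\right)
\end{gather}
for some divisor $h$ of $\gcd(n,24)$ and some $v$ coprime to $h$.
\item We have $F_r=\sum_{D\equiv r\bmod 4}C(D)q^{D/4}$, where $C(D_0)=N$, and $C(D)=0$ for all other $D<0$.
\item The function $F|\gamma$ is bounded as $\Im(\tau)\to\infty$, for every $\gamma\notin\widetilde\Gamma_0(n)$.
\end{enumerate}
These are the conditions of \cite{DHR} at $\ell=1$, with all the characters considered there allowed.

The form $\breve F:=\sum_DC(D)q^D$ transforms like $\vartheta$ under $\Gamma_0(4nh)$. For the proof of Theorem~\ref{thm:fin} we also need the standard estimates from the circle method. As $D\to\infty$ through $D\equiv0,1\bmod4$ we have
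\begin{gather}\label{eqn:growth}
|C(D)|\sim ND^{-1/2}e^{\pi\sqrt{|D_0|D}}\ \text{ if $n=1$},\qquad
C(D)=O\big(e^{\frac23\pi\sqrt{|D_0|D}}\big)\ \text{ if $n>1$}.
\end{gather}

\subsection{Theta Series}\label{sec:pre-tht}

Say that $D>0$ is \emph{generic} for $n$ if some prime that ramifies in $\QQ(\sqrt D)$ does not divide $n$.

\begin{lem}\label{lem:ss}
Let $\sum_Db(D)q^D$ be a holomorphic modular form of weight $\frac12$ that transforms like $\vartheta$ under $\Gamma_0(4L)$. Then $b(D)=0$ for every $D$ that is generic for $L$. If $L$ is a power of an odd prime $p$, then $b(a^2)=b(1)$ for all $a$ coprime to $p$.
\end{lem}

\begin{proof}
By the theorem of Serre and Stark \cite{SS}, these forms are spanned by the series $\sum_{a\in\ZZ}\chi_t(a)q^{ta^2}$. Here $\chi_t$ is the primitive character attached to $\QQ(\sqrt t)$, and $t$ satisfies $r_t^2t\mid L$, where $r_t$ is the conductor of $\chi_t$. This gives the first claim. For the second, only $t=1$ contributes to exponents that are coprime to $p$.
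\end{proof}

Two optimal forms with the same level, character and type differ by a holomorphic form. So by Lemma~\ref{lem:ss} their generic coefficients agree. In particular, for $D_0=-3$ we may read generic coefficients off from Thompson moonshine, whenever the level and character occur there.

The values we need are given in Table~\ref{tab:values}. Those with $D$ even are taken from \cite[\S~B.4]{DHR}. Those with $D=5$ come from the decomposition $W_5=-(\mathbf{85995}\oplus\overline{\mathbf{85995}})$ of \cite{HR}, and the values $0,-27,27$ of these characters on the classes 3A, 3B, 3C \cite{ATLAS}.

The table covers every character (\ref{eqn:psi}) at the levels listed. At a prime level larger than $3$ the character is trivial. At level $3$ the classes 3A, 3B and 3C realize the three possibilities \cite[\S~B.1]{DHR}. At level $2$ the map $(F_0,F_1)\mapsto(-F_0,F_1)$ exchanges the two possibilities, since $\varrho$ is diagonal on $T$ and antidiagonal on $\sm1021$.

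\begin{table}[ht]
\begin{center}\small
\caption{Some coefficients of optimal forms of type $(-3,2)$.}\label{tab:values}
\smallskip
\begin{tabular}{c|c|ccc|c|c|c|c}
\toprule
Level&$2$&$3$ (3A)&$3$ (3B)&$3$ (3C)&$5$&$13$&$19$&$31$\\
\midrule
$C(5)$&&$0$&$54$&$-54$&&&&\\
$C(8)$&&$0$&$-108$&$108$&&&&\\
$C(12)$&$\pm7168$&$336$&$12$&$-312$&$-8$&$4$&&\\
$C(20)$&&&&&&&&$2$\\
$C(24)$&&&&&&&$4$&\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\subsection{Optimal Modules}\label{sec:pre-mds}

Let $G$ be a finite group, and let $W=\bigoplus_{D\equiv0,1\bmod4}W_D$ be a graded virtual $G$-module with finite-dimensional components. Set $C_g(D):=\tr(g|W_D)$, and let $F_g$ be the vector-valued series with these coefficients.

Call $W$ \emph{optimal of type $(D_0,N)$} if $F_g$ is an optimal form of level $o(g)$ and type $(D_0,N)$, whenever $o(g)$ is $1$, a prime power, or a product of two primes. We ask nothing of the other elements. Call $W$ \emph{normalized} if $W_1=0$.

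By \cite{HR,GM}, Thompson moonshine gives a normalized optimal $\Th$-module of type $(-3,2)$. Any optimal module of type $(-3,N)$ has graded dimension $Nf_3$, up to a multiple of $\vartheta$.

\begin{lem}[Blichfeldt]\label{lem:bli}
Let $U$ be a virtual module for a finite group $P$, and let $\mathcal V$ be the set of traces on $U$ of the non-identity elements. Then $\#P$ divides $\prod_{x\in\mathcal V}(\dim U-x)$.
\end{lem}

\begin{proof}
The set $\mathcal V$ is a Galois-stable set of algebraic integers, so $\prod_{x\in\mathcal V}(X-x)$ lies in $\ZZ[X]$. Evaluating this polynomial on $U$ gives a virtual character that vanishes away from the identity. Such a character is an integer multiple of the regular character.
\end{proof}

We mostly use the case $\mathcal V=\{0\}$. We also use the congruence $C_g(D)\equiv C_{g^p}(D)\bmod p$, which holds for $p$ prime when both sides are rational.

\section{Forms}\label{sec:fms}

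In this section $F$ is an optimal form of level $n$ and type $(D_0,N)$, and no finite group is involved. We prove vanishing results for its coefficients in \S\S~\ref{sec:fms-inr}--\ref{sec:fms-two}, and restrict its level in \S~\ref{sec:fms-spl}.

\subsection{Inert Primes}\label{sec:fms-inr}

For an odd prime $p$ define
\begin{gather}\label{eqn:Sp}
S_p:=\left\{D\ \middle|\ p\nmid D\text{ and }\leg{D_0D}{p}\neq1\right\}.
\end{gather}
If $p\nmid D_0$ then $S_p$ consists of the $D$ with $\leg{D_0D}p=-1$. If $p\mid D_0$ then it consists of all $D$ coprime to $p$.

\begin{pro}\label{pro:inert}
Let $p$ be an odd prime that divides $n$. Suppose that $p^2\mid n$, or that $p\nmid hD_0$. Then $\sum_{D\in S_p}C(D)q^D$ is a holomorphic modular form that transforms like $\vartheta$ under $\Gamma_0(4nhp^2)$.
\end{pro}

\begin{proof}
The series is a linear combination of the twists of $\breve F$ by $\leg\cdot p$ and $\leg\cdot p^2$. So it transforms as stated \cite[Lemma~3.6]{Shi}, and we only have to show that it has no poles.

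Let $p^k$ be the exact power of $p$ in $n$, and let $M$ be the part of $4nh$ that is coprime to $p$. Set $\Phi(\tau):=F(\tau/p)$ and $\zeta:=\ex(M/4p)$. Then $\zeta$ is a primitive $p$-th root of unity, and $T^M$ multiplies $q^{D/4p}$ by $\zeta^D$. Let $\Phi'$ be the part of $\Phi$ that is supported on $D\in S_p$. It is a linear combination of the $\Phi|T^{Mj}$. We must show that $\Phi'|\gamma$ is bounded as $\Im(\tau)\to\infty$, for every $\gamma\in\widetilde{\SL}_2(\ZZ)$. We use two facts.

\smallskip
(A) \emph{Let $\gamma$ lie over $\sm abcd$. Then the only possible polar term of $\Phi|\gamma$ is a multiple of $q^{D_0/4p}$, and it is absent unless $p^{k-1}\mid c$.}

The behavior of $\Phi|\gamma$ is that of $F$ at the cusp $a/pc$. If $p\mid a$ then the denominator of this cusp is coprime to $p$, so there is no pole. If $p\nmid a$ then $\Phi|\gamma$ is a constant times $(F|\gamma')(\frac{\tau+j}p)$, for some integer $j$ and some $\gamma'$ with first column $(a,pc)$. This has a pole only if $n\mid pc$, and then the polar exponent is $D_0/4p$.

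\smallskip
(B) \emph{Let $\delta\in\Gamma^*(M)$ lie over $\sm abcd$, with $p\mid b$ and $p^{k-1}\mid c$. If $p\mid h$ assume also that $p^k\mid c$. Then $\Phi|\delta=\leg dp\Phi$.}

The matrix $\sm a{b/p}{pc}d$ lies in $\Gamma(M)\cap\Gamma_0(nh)$, so $F$ transforms under it with the factor $\leg{pc}d$. Thus $\Phi|\delta=\leg pd\Phi$, and $\leg pd=\leg dp$ because $d\equiv1\bmod4$.

\smallskip
Suppose first that $k\geq2$, and let $\gamma$ lie over $\sm abcd$. The matrices $T^{Mj}\gamma$ all have the same lower left entry. So if $p^{k-1}\nmid c$ then $\Phi'|\gamma$ is bounded by (A). If $p^{k-1}\mid c$ consider
\[
\delta:=T^{Mj}\gamma\, T^{-Mjd^2}\gamma^{-1}\in\Gamma^*(M).
\]
We have $\delta\equiv I\bmod p$, since $p\mid c$ and $ad\equiv1\bmod p$. The lower left entry of $\delta$ is $Mjd^2c^2$, which is divisible by $p^{2k-2}$, and hence by $p^k$. So $\Phi|\delta=\Phi$ by (B), that is,
\[
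\Phi|T^{Mj}\gamma=\Phi|\gamma T^{Mjd^2}.
\]
By (A), the polar part of the left-hand side is therefore $\zeta^{jd^2D_0}$ times that of $\Phi|\gamma$. The part of $\Phi$ with $D\equiv u\bmod p$ is $\frac1p\sum_{j\bmod p}\zeta^{-ju}\Phi|T^{Mj}$. It follows that this part has no pole at $\gamma\infty$ unless $u\equiv d^2D_0\bmod p$. No such $u$ lies in $S_p$, so $\Phi'|\gamma$ is bounded.

Now suppose that $k=1$, so that $p\nmid hD_0$. By (B), the span $Y$ of the $\Gamma^*(M)$-orbit of $\Phi$ is a representation of $\Gamma^*(M)/\Gamma^*(Mp)\cong\SL_2(\FF_p)$. It is a quotient of the representation induced from the quadratic character of the lower triangular subgroup. That induced representation is the sum of two irreducible representations of dimension $\frac{p+1}2$. On one of them the eigenvalues of $T^M$ are $1$ and the $\zeta^D$ with $\leg{D_0D}p=1$. On the other they are $1$ and the $\zeta^D$ with $\leg{D_0D}p=-1$. Let $Y_-$ be the image of the second one in $Y$. Then $\Phi'\in Y_-$, and $\zeta^{D_0}$ is not an eigenvalue of $T^M$ on $Y_-$.

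Given $\gamma$, write $\gamma=\gamma_1\gamma_2$ with $\gamma_1\in\Gamma^*(M)$ and $\gamma_2\equiv I\bmod p$. The element $\gamma_2T^M\gamma_2^{-1}$ lies in $\Gamma^*(M)$ and is congruent to $T^M$ modulo $p$, so
\[
y|\gamma_2T^M=y|T^M\gamma_2\qquad\text{for all $y\in Y$}.
\]
Since $\Phi'|\gamma_1\in Y_-$, we conclude that $\Phi'|\gamma$ is a sum of eigenvectors for $T^M$, with eigenvalues different from $\zeta^{D_0}$. So its coefficient of $q^{D_0/4p}$ vanishes. By (A) it has no other polar term.
\end{proof}

Combining Proposition~\ref{pro:inert} with Lemma~\ref{lem:ss} we obtain the following.

\begin{cor}\label{cor:inert}
Under the hypotheses of Proposition~\ref{pro:inert} we have $C(D)=0$ for every $D\in S_p$ that is generic for $n$. If also $n$ is a power of $p$ and $\leg{D_0}p=-1$, then $C(a^2)=C(1)$ for all $a$ coprime to $p$.
\end{cor}

\subsection{The Prime Two}\label{sec:fms-two}

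\begin{pro}\label{pro:two}
Let $n>1$ be a power of $2$, and let $D$ be generic for $n$.
\begin{enumerate}
\item If $4\mid n$ and $D\not\equiv D_0\bmod2$, then $C(D)=0$.
\item If $D_0=-3$, $C(1)=0$ and $D\equiv1\bmod8$, then $C(D)=0$.
\end{enumerate}
\end{pro}

\begin{proof}
A part of $\breve F$ that is cut out by the parity of $D$, or by $D\equiv1\bmod 8$, is a combination of twists of $\breve F$ by real characters modulo $8$. So by Lemma~\ref{lem:ss} it is enough to show that the part in question has no poles.

For the first claim, $\varrho$ is diagonal on $\widetilde\Gamma_0(n)$. So the component of $F$ that is bounded at $\infty$ is bounded at every cusp.

The second claim concerns only $F_1$. If $n=2$ then $\psi$ is trivial on $\Gamma_0(4)$, and $F_1|\sm1021$ is a multiple of $F_0$, which is bounded at $\infty$. So in this case we may replace $(n,h)$ with $(4,1)$. Thus we may assume that $4\mid n$, that $F_1/\theta_1$ transforms under $\Gamma_0(n)$ in weight $0$ with character $\psi$, and that $F_1$ is bounded at the non-infinite cusps of $\Gamma_0(n)$.

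Suppose that $2h\mid n$. Conjugation by $\tau\mapsto\tau+\frac12$ preserves $\Gamma_0(n)$, and changes a bottom row $(c,d)$ to $(c,d-\frac c2)$. So it preserves $\psi$, and it preserves the set of cusps that are equivalent to $\infty$. Also $\theta_1(\tau+\frac12)=\ex(\frac18)\theta_1(\tau)$. Therefore
\[
F_1(\tau)+\ex(-\tfrac18)F_1(\tau+\tfrac12)=2\sum_{D\equiv1\bmod8}C(D)q^{D/4}
\]
transforms like $F_1$, and is bounded at the non-infinite cusps. It is bounded at $\infty$ too, because $-3\not\equiv1\bmod8$. This proves the claim when $2h\mid n$.

The remaining cases are $n=h=4$ and $n=h=8$. We show that they force $C(1)\neq0$. Let $o_c$ be the order of $F_1$ at the cusp $1/c$, in the local parameter. If this cusp has width $w$ then its stabilizer is generated, up to sign, by a matrix with bottom row $(-wc^2,1+wc)$. The function $\theta_1=2\eta(4\tau)^2/\eta(2\tau)$ has order $\frac14$ there if $4\mid c$, and order $0$ otherwise. Put $u:=-v$, which is odd. Evaluating (\ref{eqn:psi}) we find, modulo $1$, that
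\begin{align*}
(o_1,o_2)&\equiv\left(\tfrac u4,\tfrac{3u}4\right)&&\text{if $n=4$},\\
(o_1,o_2,o_4)&\equiv\left(\tfrac u8,\tfrac{5u}8,\tfrac{u+1}4\right)&&\text{if $n=8$}.
\end{align*}
These orders are non-negative. For every odd $u$ their sum is therefore at least $1$ if $n=4$, and at least $\frac54$ if $n=8$. The order at $\infty$ is $-\frac34$, and the valence formula says that the total order is $\frac14$ if $n=4$, and $\frac12$ if $n=8$. So $F_1$ has no zeros in $\HH$.

The cusps of $\Gamma_0(n)$ correspond to the divisors $t$ of $n$, and the matrix of orders of the $\eta(t\tau)$ at these cusps is invertible. Hence $F_1=N\prod_{t\mid n}\eta(t\tau)^{r_t}$ for some rational numbers $r_t$. The formula $o_c=\frac w{24}\sum_tr_t\gcd(c,t)^2/t$ gives $o_1-o_2=nr_1/32$. But $o_1-o_2\equiv\frac12\bmod1$ in both cases. So $r_1\neq0$, and $C(1)=-Nr_1\neq0$.
\end{proof}

\subsection{Split Primes}\label{sec:fms-spl}

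Let $p\geq5$ be prime, and let $J$ be the Jacobian of $X_0^+(p)$. For $D<0$ with $D\equiv r^2\bmod4p$, let $y_{D,r}\in J(\QQ)\otimes\QQ$ be the class of the corresponding Heegner divisor, minus its degree times the cusp. We use two published results.
\begin{itemize}
\item For any linear functional $\lambda$ on $J(\QQ)\otimes\QQ$, the numbers $\lambda(y_{D,r})$ are the Fourier coefficients of a Jacobi cusp form of weight $2$ and index $p$. This is the theorem of Gross, Kohnen and Zagier \cite{GKZ}, in the form that covers all discriminants, due to Borcherds \cite{Bor99}.
\item The group $J(\QQ)$ is torsion-free. This is Theorem~3 in the introduction of Mazur's paper \cite{Maz}. (It is stated there for $(1+w)J_0(p)$, which is isomorphic to $J$ because $X_0(p)\to X_0^+(p)$ is ramified.)
\end{itemize}

\begin{pro}\label{pro:split}
Suppose that $p\geq5$ splits in $\QQ(\sqrt{D_0})$, and that an optimal form of level $p$ and type $(D_0,N)$ exists. Then $p<229\cl(D_0)$. If $\cl(D_0)=1$ then
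\begin{gather}\label{eqn:ogg}
p\in\{5,7,11,13,17,19,23,29,31,41,47,59,71\}.
\end{gather}
\end{pro}

\begin{proof}
Let $\phi$ be a Jacobi cusp form of weight $2$ and index $p$. Write $b(D,r)$ for its Fourier coefficients, and $\phi_\mu$, for $\mu\bmod2p$, for its theta-coefficients. Then
\[
\sum_{j\bmod p}\ex(j^2\tau+2jz)\,\phi(p\tau,z+j\tau)
\]
is a Jacobi cusp form of weight $2$ and index $1$ for $\Gamma_0(p)$. Its theta-coefficients are $B_s(\tau)=\sum_{\mu\equiv s\bmod2}\phi_\mu(p\tau)$, for $s\in\{0,1\}$.

The optimal form $F$ has trivial character, so $F_0B_0+F_1B_1$ is a weakly holomorphic modular form of weight $2$ for $\Gamma_0(p)$. It vanishes at the cusp $0$. By the residue theorem its constant term at $\infty$ is zero. That constant term is $2Nb(D_0,r)$, where $\pm r$ are the two solutions modulo $2p$ to $r^2\equiv D_0\bmod4p$. So $b(D_0,r)=0$ for every $\phi$.

By the first result above we have $y_{D_0,r}=0$. Now $y_{D_0,r}$ is a non-zero multiple of the class of $Z-\cl(D_0)\infty$, where $Z$ is an effective rational divisor of degree $\cl(D_0)$ that is supported on CM points. So this class is torsion, and it vanishes by the second result. Thus $X_0^+(p)$ has a non-constant function of degree at most $\cl(D_0)$.

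The gonality of $X_0(p)$ is at least $\frac7{800}(p+1)$ by \cite{Abr}, and this gives the first claim. If $\cl(D_0)=1$ then $X_0^+(p)$ has genus zero, and (\ref{eqn:ogg}) is Ogg's list \cite{Ogg}.
\end{proof}

\section{Groups}\label{sec:gps}

We now prove our main results. We treat general $D_0$ in \S~\ref{sec:gps-fin}, the case $D_0=-3$ in \S~\ref{sec:gps-Th}, and the case $D_0=-4$ in \S~\ref{sec:gps-F4}.

\subsection{Finiteness}\label{sec:gps-fin}

\begin{thm}\label{thm:fin}
For each negative fundamental discriminant $D_0$ and each positive integer $N$, there are only finitely many finite groups, up to isomorphism, that have an optimal module of type $(D_0,N)$.
\end{thm}

\begin{proof}
Let $G$ be such a group, with identity $e$. The generic coefficients $C_e(D)$, and the differences $C_e(a^2)-C_e(1)$, depend only on $(D_0,N)$.

We first bound the primes $p\geq5$ that divide $\#G$ and do not divide $D_0$. If $p$ splits in $\QQ(\sqrt{D_0})$ we apply Proposition~\ref{pro:split}. For the inert primes, use (\ref{eqn:growth}) to fix $a$ with $C_e(a^2)\neq C_e(1)$. If $p>a$ is inert then Corollary~\ref{cor:inert} shows that elements of order $p$ have trace zero on $W_{a^2}-W_1$. So $p$ divides $C_e(a^2)-C_e(1)$.

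Now fix a prime $p$, and let $P$ be a Sylow $p$-subgroup. Choose $D\equiv0,1\bmod4$ that is generic for $p$, with $D\in S_p$ if $p$ is odd, and $D\not\equiv D_0\bmod2$ if $p=2$. There are infinitely many choices. By Corollary~\ref{cor:inert} and Proposition~\ref{pro:two}, every $g\in P$ of order at least $p^2$ has $C_g(D)=0$. For $g$ of order $p$ there are at most three possible characters $\psi$, and each determines $C_g(D)$, independently of $G$. By (\ref{eqn:growth}) we may take $D$ so large that $C_e(D)$ differs from these values and from $0$. Then Lemma~\ref{lem:bli}, applied to $W_D$, bounds $\#P$ in terms of $p$, $D_0$ and $N$.
\end{proof}

\subsection{The Thompson Group}\label{sec:gps-Th}

\begin{thm}\label{thm:ord}
If a finite group $G$ has a normalized optimal module of type $(-3,N)$, then $\#G$ divides $N\cdot\#\Th$.
\end{thm}

\begin{proof}
Let $p$ be a prime that divides $\#G$, and let $P$ be a Sylow $p$-subgroup. We exhibit a virtual module on which every non-identity element of $P$ has trace zero. By Lemma~\ref{lem:bli}, its dimension is divisible by $\#P$. The dimensions are those in Table~\ref{tab:bounds}, where we use $c(17)=-1343913984$ and $c(24)=77092288000$.

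For $p=2$ take $W_{17}$, and apply the second part of Proposition~\ref{pro:two}. This is the only place where we use that $W$ is normalized. We obtain that $\#P$ divides $2^{15}N$.

For $p=3$ take $W_8+2W_5$. If $o(g)\geq9$ then $C_g(5)=C_g(8)=0$ by Corollary~\ref{cor:inert}. If $o(g)=3$ then $C_g(8)+2C_g(5)=0$ for each of the three characters, by Table~\ref{tab:values}. So $\#P$ divides $3^{10}N$.

For $p\geq5$ with $p\equiv2\bmod3$ take $W_4-W_1$, and apply the second part of Corollary~\ref{cor:inert}. The dimension is $27000N$. So $\#P$ divides $5^3N$ if $p=5$, and divides $N$ otherwise.

For $p\equiv1\bmod3$ we have $p\in\{7,13,19,31\}$ by Proposition~\ref{pro:split}. Now $24\in S_p$ for $p\in\{7,13,31\}$, and $8\in S_{19}$, and these exponents are generic for $p$. So by Corollary~\ref{cor:inert} we may take $W_{24}$ in the first three cases, and $W_8$ in the last. We obtain that $\#P$ divides $7^2N$, $13N$, $31N$ and $19N$, respectively.
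\end{proof}

\begin{thm}\label{thm:Th}
Let $G$ be a finite group with a normalized optimal module of type $(-3,2)$. If $19\cdot31$ divides $\#G$ then $G\cong\Th$. Otherwise $\#G\leq\frac2{19}\#\Th$. In particular, $\Th$ is the unique group of largest order that has such a module.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ord} the order of $G$ divides $2\cdot\#\Th$. This gives the second claim. So assume that $19\cdot31$ divides $\#G$, and let $P$ be a subgroup of order $31$.

We first show that $C_G(P)=P$. If not, there is an element $g$ of order $31s$, for some $s\in\{2,3,5,7,13,19\}$.
\begin{itemize}
\item Suppose that $s\in\{2,3,5,13\}$. The exponent $12$ lies in $S_{31}$ and is generic for $31s$, so $C_g(12)=0$ by Corollary~\ref{cor:inert}. Hence $31$ divides $C_{g^{31}}(12)$. But $g^{31}$ has order $s$, and no value of $C(12)$ in Table~\ref{tab:values} is divisible by $31$.
\item Suppose that $s=19$. Since $24\in S_{31}$, the same argument shows that $31$ divides $C_{g^{31}}(24)=4$.
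\item Suppose that $s=7$. Since $20\in S_7$ we have $C_g(20)=0$, so $7$ divides $C_{g^7}(20)=2$.
\end{itemize}
Each case is impossible, so $C_G(P)=P$.

Let $K$ be the largest normal subgroup of $G$ of order coprime to $31$. Then $P$ acts on $K$ without non-trivial fixed points, so $\#K\equiv1\bmod31$. Also $P$ normalizes some Sylow $19$-subgroup of $K$. A group of order $19$ has no automorphism of order $31$, so $19\nmid\#K$.

Let $L/K$ be a minimal normal subgroup of $G/K$. Its order is divisible by $31$ exactly once, so it is simple. The Frattini argument gives $G=LN_G(P)$. Hence $[G:L]$ divides $[N_G(P):P]$, which divides $30$. So $L/K$ is a non-abelian simple group whose order is divisible by $19\cdot31$ and divides $2\cdot\#\Th$.

By the classification of finite simple groups, as tabulated in \cite[Table~1]{Zav}, the simple groups whose order is divisible by $19$ and has largest prime factor $31$ are
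\[
U_3(31),\quad \textsl{O'N},\quad \Th,\quad A_{31},\ \dots,\ A_{36}.
\]
The order of the first is divisible by $31^3$, and the others, except for $\Th$, have order divisible by $11$. So $L/K\cong\Th$, and $\#K\cdot[G:L]\leq2$. Since $\#K\equiv1\bmod31$ we have $K=1$. Finally, $C_G(L)$ is contained in $P$, hence in the center of $L$, and so is trivial. Thus $G$ embeds in $\operatorname{Aut}(\Th)$, which is $\Th$ by \cite{ATLAS}.

The last claim follows, because $\Th$ does have such a module \cite{GM}.
\end{proof}

\subsection{The Discriminant $-4$}\label{sec:gps-F4}

For $D_0=-4$, some of the series that \cite{DHR} attaches to elements of even order have poles at non-infinite cusps. The series for elements of odd order are optimal, with trivial character \cite[\S\S~B.1, B.3]{DHR}. So here we constrain only the elements of odd order. The hypothesis of the next result holds for $2.F_4(2).2$.

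\begin{thm}\label{thm:F4}
Let $G$ be a finite group with a graded virtual module $W$. Suppose that $F_g$ is optimal of level $o(g)$ and type $(-4,2)$, with trivial character, for every $g$ of odd order. Then the following hold.
\begin{enumerate}
\item The odd part of $\#G$ divides $3^6\cdot5^3\cdot7^2\cdot13\cdot17\cdot29\cdot41$.
\item Every composition factor of $G$ is isomorphic to $F_4(2)$, or has smaller order.
\item Suppose that $13$ divides $\#G$. Then $41$ does not. If $29$ divides $\#G$ then $17$ does not, and the Rudvalis group $\Ru$ is a composition factor of $G$.
\end{enumerate}
In particular, if $G$ involves $F_4(2)$ then it has no elements of order $29$ or $41$.
\end{thm}

\begin{proof}
From \cite[\S~B.4]{DHR} and \S~\ref{sec:pre-tht} we have
\begin{align*}
C_e(4)-C_e(1)&=2^3\cdot3^6\cdot7^2,\\
C_e(8)&=2^4\cdot5^3\cdot7^2\cdot13\cdot29,\\
C_e(12)&=2^3\cdot3^4\cdot5^3\cdot17\cdot29\cdot41,
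\end{align*}
and also $C_g(12)=6$ whenever $o(g)=13$.

For the first claim we argue as for Theorem~\ref{thm:ord}, using Corollary~\ref{cor:inert} and Lemma~\ref{lem:bli}. For $p\equiv3\bmod4$ we use $W_4-W_1$. For $p\equiv1\bmod4$, Proposition~\ref{pro:split} gives $p\in\{5,13,17,29,41\}$. We have $8\in S_{13}$, and $12\in S_p$ for the other four primes. So we use $W_8$ and $W_{12}$, respectively.

Now consult \cite[Table~1]{Zav} for the non-abelian simple groups whose odd part obeys this bound. The largest is $F_4(2)$, and this proves the second claim. Those whose order is divisible by $13$, and by at least one of $17$, $29$ and $41$, are
\begin{gather}\label{eqn:list}
U_4(4),\quad L_3(16),\quad S_6(4),\quad F_4(2),\quad \Ru.
\end{gather}
Of these three primes, the first four groups involve only $17$, and the last involves only $29$.

For the third claim let $s\in\{17,29,41\}$, and suppose that $13s$ divides $\#G$. If $g$ has order $13s$ then $C_g(12)=0$, because $12\in S_s$. This forces $s$ to divide $C_{g^s}(12)=6$. So $G$ has no element of order $13s$.

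Suppose that $13$ and $s$ occur in different factors of a chief series. Then there is a normal subgroup $K$ such that one of these primes, say $t$, divides $\#K$, and the other, $t'$, divides $[G:K]$. Let $Q$ be a subgroup of $K$ of order $t$. It is a Sylow subgroup, so $t'$ divides $\#N_G(Q)$ by the Frattini argument. Since $t'\nmid t-1$, an element of order $t'$ centralizes $Q$. This gives an element of order $13s$, which is a contradiction.

So $s$ divides the order of the unique chief factor whose order is divisible by $13$. That factor is simple, because $13^2\nmid\#G$, and so it appears in (\ref{eqn:list}). The third claim follows.
\end{proof}

\section{Summary and Outlook}\label{sec:sum}

We have shown that the Thompson group is not one choice among many for the form $f_3$. Optimality bounds every Sylow subgroup of a candidate group. The Thompson group attains these bounds, up to the factor $N=2$, and it is the unique largest solution. At $D_0=-4$ we have explained why the primes $29$ and $41$ cannot be added to $F_4(2)$.

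Several problems remain. We have not decided whether $2^{16}$ can divide the order of a group as in Theorem~\ref{thm:Th}. We have treated only $\ell=1$. The proof of Proposition~\ref{pro:inert} is local at $p$, and we expect it to extend to other lambencies, but Proposition~\ref{pro:split} depends on a theorem of Mazur for prime level. Theorem~\ref{thm:F4} singles out the Rudvalis group as the only way to combine the primes $13$ and $29$. We do not know whether this group, which is not involved in the monster, has penumbral moonshine at $D_0=-4$.

Finally, the construction of the penumbral modules is not addressed by our methods. Corollary~\ref{cor:inert} gives a property that any construction should explain: for generic $D$, the component $W_D$ is virtually free over a Sylow $p$-subgroup, whenever $p>3$ is inert in $\QQ(\sqrt{D_0D})$ and does not divide $D_0D$.

\end{document}
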